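\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\CP}{\mathbb{CP}^{n+1}}
\newcommand{\CN}{\mathbb{C}^{n+1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}^{\bullet}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Morse Theory and Alexander Polynomials]{Morse Theory, Intersection Form, and Alexander Polynomials of Hypersurface Complements}
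\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\U$ be the complement of the zero set of a polynomial $f:\CN\to\C$ transversal at infinity. Liu and Maxim computed the determinant of the equivariant intersection form of $\U$ in terms of three Alexander polynomials, and bounded its degree. We give a short proof of their theorem by Morse theory. The descending and ascending discs of $\log|f|$ factor the intersection matrix into two square matrices, whose determinants can be read off directly. The factorization also shows that the degree is always even. We then recover their results on the boundary manifold of $\U$, and we exhibit the peripheral complex as the cokernel of a morphism of mixed Hodge modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider a hypersurface $F_0=f^{-1}(0)$ in $\CN$, $n\geq 1$, with complement $\U$. The map $f:\U\to\C^*$ determines an infinite cyclic cover $\U^c$, and the orders of its homology modules are the Alexander polynomials of $\U$. Libgober \cite{L1,L2} proved that isolated singularities of $F_0$ impose divisibility conditions on these polynomials. Maxim \cite{Max} treated arbitrary singularities when $f$ is transversal at infinity. In the same setting, Dimca and Libgober \cite{DL} compared $\U^c$ with the generic fibre of $f$, and Liu \cite{Liu} compared it with the nearby cycles.

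For plane curves, Cogolludo and Florens \cite{CF} turned divisibility into an identity, in which the missing factor is the determinant of an intersection form. Liu and Maxim \cite{LM1} extended the identity to all dimensions and arbitrary singularities. Their proof describes the Cappell--Shaneson peripheral complex along the divisor $\CP\setminus\U$, computes from it the Alexander polynomials of the boundary manifold, and applies the duality theorem for Reidemeister torsion \cite{KL}. It relies on results of \cite{Max}, \cite{Liu} and \cite{DP}. In \cite[Section 2.3]{LM2} the same authors replaced the torsion step by an exact sequence, still passing through the boundary manifold and the peripheral complex.

In this paper we prove the identity without the boundary manifold, perverse sheaves or Reidemeister torsion. No result of the papers just mentioned is assumed.

\subsection{Main results}
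Coefficients are rational unless indicated. We put $\Gamma=\Q[t,t^{-1}]$, and identities between elements of $\Gamma$ are meant up to units. The degree of $0\ne p\in\Gamma$ is $\dim_\Q\Gamma/(p)$.

Throughout, $f$ is reduced of degree $d\geq1$ and {\it transversal at infinity}: the hyperplane at infinity $H\subset\CP$ is transversal to the strata of a complex Whitney stratification of the closure $V$ of $F_0$. Let $\U_0$ be the complement of an open regular neighbourhood of $V\cup H$, with {\it boundary manifold} $M=\partial\U_0$. Let $j:\U\hookrightarrow\CP$ be the inclusion, and let $\K$ be the rank one local system of $\Gamma$-modules with $H_*(\U;\K)=H_*(\U^c)$. As in \cite[Definition 2.5]{LM1}, the {\it peripheral complex} $\R$ is the cone of $j_!\K\to Rj_*\K$.

The three statements below are those of \cite[Section 1.2]{LM1}, with the same numbers. The first is proved in Propositions \ref{boundary} and \ref{mhm}.

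\begin{thm}\label{A}
Let $f$ be transversal at infinity.
\begin{enumerate}
\item[(a)] For each $i$, the $\Gamma$-modules $H_i(M^c)$ and $H^{2n+1-i}(\CP;\R)$ are isomorphic and torsion, and the zeros of their order are roots of unity. If $i\neq n$, they are annihilated by $t^d-1$, and so are semi-simple.
\item[(b)] As a complex of $\Q$-sheaves, $\R[n+1]$ underlies an algebraic mixed Hodge module. This gives each $H_i(M^c)$ a mixed Hodge structure, of which $t$ is an automorphism if $i\neq n$.
\end{enumerate}
\end{thm}

Write $h$ for the degree $d$ part of $f$, and put $F_h=\{h=1\}$. Denote by $\delta_i$, $h_i$ and $\psi_i$ the orders of $H_i(\U^c)$, $H_i(F_h)$ and $H^{2n-i}_c(F_0;\psi_f\Q)$, where $t$ acts on the last two by monodromy. Let $\phi$ be the intersection form on $H_{n+1}(\U_0^c)=H_{n+1}(\U^c)$, called $\phi^\rho$ in \cite{LM1}. The main result is the following (see Theorem \ref{factor}).

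\begin{thm}\label{B}
Let $f$ be transversal at infinity, and put $\mu=|\chi(\U)|$. Then
\[
h_n\cdot\psi_n=\delta_n^2\cdot\det\phi
\qquad\text{and}\qquad
\deg\det\phi\leq 2d\mu .
\]
\end{thm}

\begin{cor}\label{C}
If in addition the singularities of $F_0$ are isolated, with local Alexander polynomials $\Delta_p$, then $\deg\det\phi$ is even and
\[
(t-1)^{\mu+(-1)^{n+1}}(t^d-1)^{\xi}\prod_{p\in\Sing F_0}\Delta_p=\delta_n^2\cdot\det\phi,
\qquad \xi=\frac{(d-1)^{n+1}+(-1)^n}{d}.
\]
\end{cor}

The proof of Theorem \ref{B} runs as follows. The function $\log|f|$ presents $\U$ as a cobordism between $\{|f|=\varepsilon\}$ and $\{|f|=\kappa\}$, for small $\varepsilon$ and large $\kappa$, with $\mu$ handles, all of middle index. The lower end carries $\psi_n$ and the upper end carries $h_n$. To intersect two cycles, we write one in terms of the cores of the handles and the other in terms of the cocores. This factors the matrix of $\phi$ as $A_-^{T}\overline{A_+}$, with $\det A_-=\psi_n/\delta_n$ and $\det A_+=h_n/\delta_n$. The two determinants have the same degree, so $\deg\det\phi$ is even for arbitrary singularities. This answers the question in \cite[Remark 7.6(b)]{LM1}.

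The closest earlier argument is in Dimca and Libgober \cite[Sections 2 and 4]{DL}, which builds on \cite{DN,DP}. They apply Thom's condition to the cone over $V$, show that $f|_\U$ has isolated critical points, build $\U$ from either end of $\C^*$, and study the monodromy at infinity by rescaling. Section \ref{model} adapts these ideas. An exact sequence of the same shape as \eqref{seq} appears for the nearby cycles in \cite[Section 3]{Liu}. The Morse theory of $\log|f|$ was used for arrangements by Kohno and Pajitnov \cite{KP}, and the duality between descending and ascending thimbles is classical, see Pham \cite{Ph}. What we add is the use of both ends at once to factor $\phi$, together with the identification of the lower end with the nearby cycles in every degree. For Theorem \ref{A}(b) we borrow Beilinson's construction of nearby cycles from truncated local systems \cite{Be}; such truncations were applied to Alexander modules in \cite{EGHMW}.

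\subsection{Summary}
Section \ref{prelim} fixes conventions and states the general results that we quote. In Section \ref{model} we replace $\U$ by a compact cobordism and identify its two ends. Section \ref{morse} proves Theorem \ref{B} and Corollary \ref{C}. Theorem \ref{A} is deduced in Section \ref{per}.

\section{Preliminaries}\label{prelim}

\subsection{Alexander modules and the intersection form}
We take
\[
\U^c=\{(x,w)\in\U\times\C \mid f(x)=e^w\},\qquad t(x,w)=(x,w+2\pi i),
\]
and write $X^c$ for the preimage of $X\subset\U$. If $f$ makes $X$ a fibre bundle over a circle $|c|=r$, then $X^c$ is homotopy equivalent to the fibre, and $t$ acts as the monodromy.

A bar denotes the involution $t\mapsto t^{-1}$ of $\Gamma$. It fixes, up to units, every polynomial whose zeros are roots of unity. The order of a finitely generated torsion module is the characteristic polynomial of $t$ on it. Orders are multiplicative in exact sequences, and the cokernel of an injective square matrix $A$ has order $\det A$.

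Ordinary intersection numbers in the oriented manifold $\U^c$ define the sesquilinear form
\begin{equation}\label{form}
\phi(\alpha,\beta)=\sum_{k\in\Z}(\alpha\cdot t^k\beta)\,t^k,\qquad \alpha,\beta\in H_{n+1}(\U^c).
\end{equation}
It can be computed in any codimension zero submanifold homotopy equivalent to $\U$ by inclusion, such as $\U_0$. We will see that $H_{n+1}(\U^c)$ is free, and $\det\phi$ is taken in a $\Gamma$-basis of it.

\subsection{Nearby cycles}\label{nearby}
With $q:\U^c\to\CN$ the projection, the nearby cycle complex is $\psi_f\Q=(Rq_*\Q)|_{F_0}$. It is algebraically constructible, and its stalks are the cohomology groups of the local Milnor fibres \cite[Section 4.2]{D2}. By the monodromy theorem \cite[Chapter 3]{D1}, the eigenvalues of $t$ on these stalks are roots of unity. So the same holds on $H^*_c(F_0;\psi_f\Q)$. In particular, $\psi_i$ does not depend on the convention for the direction of the monodromy.

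\subsection{Thom's condition}
Whitney's conditions enter the proof of Theorem \ref{B} only through the following general fact, due to Parusi\'nski \cite{Pa} and to Brian\c{c}on, Maisonobe and Merle \cite[Th\'eor\`eme 4.2.1]{BMM}.

\begin{thm}\label{thom}
Let $g$ be a holomorphic function on an open subset of $\C^N$, and let $p$ lie in a stratum $S$ of a complex Whitney stratification of $g^{-1}(0)$. If $p_k\to p$ with $g(p_k)\neq0$ and $dg(p_k)\neq0$, then every limit of the covectors $dg(p_k)/|dg(p_k)|$ vanishes on $T_pS$.
\end{thm}

\section{A compact model for the complement}\label{model}

Let $g(s,x)$ be the homogenization of $f$, so that $H=\{s=0\}$. The polynomials $g_s=g(s,\cdot)$, $0\leq s\leq1$, join $g_0=h$ to $g_1=f$.

\begin{lem}\label{sphere}
For each $\kappa>0$ there is $R_0>0$ such that, for all $s\in[0,1]$, the map $x\mapsto(g_s(x),|x|)\in\C\times\mathbb R$ is a submersion wherever $|x|\geq R_0$ and $0<|g_s(x)|\leq\kappa$.
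\end{lem}

\begin{proof}
Otherwise there are $s_k\in[0,1]$ and $x_k\to\infty$ such that $0<|g(s_k,x_k)|\leq\kappa$ and $dg_{s_k}(x_k)$ is a complex multiple of $\sum_i\overline{x}_{k,i}\,dx_i$. After passing to a subsequence, the points $p_k=(s_k,x_k)/|x_k|$ converge to $p=(0,y)$ with $|y|=1$. By homogeneity $0\neq g(p_k)\to0$. Thus $g(p)=0$, and $dg(p_k)\neq0$ by Euler's formula. We may assume that $dg(p_k)/|dg(p_k)|$ converges, and its limit has the form
\[
\omega=a\,ds+b\sum_i\overline{y}_i\,dx_i\neq0 .
\]
Pull back the stratification of $V$ to a Whitney stratification of $g^{-1}(0)\setminus\{0\}$, and let $S$ be the stratum of $p$. By Theorem \ref{thom}, $\omega$ vanishes on $T_pS$. Since $S$ is a cone, $p\in T_pS$, so $b=\omega(p)=0$. Hence $ds$ vanishes on $T_pS$, which contradicts transversality.
\end{proof}

A polynomial has finitely many critical values. Choose $0<\varepsilon<\kappa$ so that the nonzero critical values of $f$ lie in $\varepsilon<|c|<\kappa$, and choose $R>R_0$. Ehresmann's fibration theorem and Lemma \ref{sphere} give two facts.
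\begin{enumerate}
\item[(E1)] The set $\{|x|\geq R_0,\ 0<|g_s|\leq\kappa\}$ is the product of its part in the sphere $|x|=R_0$ with $[R_0,\infty)$. In this product $|x|$ is the second coordinate, and $g_s$ depends only on the first.
\item[(E2)] The map $f$ makes $\{|x|\leq R,\ 0<|f|\leq\kappa\}$ a fibre bundle away from the critical values. The base is connected, and the fibre $F$ is a compact oriented $2n$-manifold with boundary.
\end{enumerate}
Our model is the compact manifold with corners
\[
W=\{|x|\leq R,\ \varepsilon\leq|f|\leq\kappa\},
\]
with ends $W_-=W\cap\{|f|=\varepsilon\}$ and $W_+=W\cap\{|f|=\kappa\}$. By (E2), both $W_-^c$ and $W_+^c$ are homotopy equivalent to $F$.

\begin{prop}\label{ends}
For $R$ large, the following hold.
\begin{enumerate}
\item[(a)] The inclusion $W\subset\U$ is a homotopy equivalence. The critical points of $f|_\U$ are finite in number and interior to $W$.
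\item[(b)] $H_i(W_+^c)\cong H_i(F_h)$ as $\Gamma$-modules. In particular $t^d=1$ on $H_*(W_+^c)$, and $H_i(F)=0$ for $i>n$.
\item[(c)] $H_i(W_-^c)\cong H_c^{2n-i}(F_0;\psi_f\Q)$, compatibly with the monodromy.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By (E1), increasing $R$ enlarges $W$ by a homotopy equivalence. By (E2), so does decreasing $\varepsilon$ or increasing $\kappa$, once $R$ is large enough for the new $\kappa$. These larger models exhaust $\U$, which proves the first claim. By Lemma \ref{sphere}, the critical points in $\U$ satisfy $|x|<R_0$. Those on a given fibre form a bounded affine variety, which is finite.

(b) For $s>0$ we have $g_s(x)=s^df(x/s)$, and $h$ has no nonzero critical value. So no $g_s$ has a critical value on the circle $|c|=\kappa$. By Lemma \ref{sphere} and Ehresmann's theorem,
\[
(s,g):\{0\leq s\leq1,\ |x|\leq R,\ |g|=\kappa\}\longrightarrow[0,1]\times\{|c|=\kappa\}
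\]
is a fibre bundle. Its restrictions to $s=1$ and $s=0$ are therefore isomorphic. The first is $W_+$. By (E1), the second is fibre homotopy equivalent to the Milnor fibration $\{|h|=\kappa\}$, with fibre $F_h$ and monodromy $x\mapsto e^{2\pi i/d}x$. Finally, $F_h$ is smooth affine of dimension $n$, so it has no homology above degree $n$ \cite{AF}.

(c) Put $K=F_0\cap\{|x|\leq R\}$ and $K'=F_0\cap\{|x|=R\}$. Since $\psi_f\Q$ is algebraically constructible, $H^*_c(F_0;\psi_f\Q)=H^*(K,K';\psi_f\Q)$ for $R$ large. As $\eta\to0$, the open sets
\[
N_\eta=\{|f|<\eta,\ |x|<R+\eta\},\qquad N'_\eta=N_\eta\cap\{|x|>R-\eta\}
\]
form neighbourhood bases of the compact sets $K$ and $K'$. Hence
\[
H^*(K,K';\psi_f\Q)=\varinjlim_\eta H^*(q^{-1}N_\eta,\,q^{-1}N'_\eta).
\]
By (E1) and (E2), each pair on the right is equivariantly homotopy equivalent to $(W_-^c,\partial W_-^c)\simeq(F,\partial F)$, compatibly with the inclusions. We conclude by Poincar\'e duality, $H^{2n-i}(F,\partial F)\cong H_i(F)$.
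\end{proof}

\section{Alexander polynomial identities via Morse theory}\label{morse}

The ends $W_-$ and $W_+$ are disjoint parts of $\partial W$. So formula \eqref{form} also defines a sesquilinear pairing
\[
\langle\ ,\ \rangle:H_{n+1}(W^c,W_-^c)\times H_{n+1}(W^c,W_+^c)\longrightarrow\Gamma .
\]
If $a_\pm:H_{n+1}(\U^c)=H_{n+1}(W^c)\to H_{n+1}(W^c,W_\pm^c)$ are the natural maps, then
\begin{equation}\label{through}
\phi(\alpha,\beta)=\langle a_-\alpha,\,a_+\beta\rangle .
\end{equation}

\begin{lem}\label{discs}
The modules $H_i(W^c,W^c_\pm)$ vanish for $i\neq n+1$. For $i=n+1$ they are free of rank $\mu$, with bases that are dual to each other under $\langle\ ,\ \rangle$. Moreover $\chi(\U)=(-1)^{n+1}\mu$.
\end{lem}

\begin{proof}
Near each critical point, add to $\log|f|$ the real part of a small generic complex linear form, multiplied by a cutoff function equal to $1$ near the point. No critical points arise where the cutoff varies. Where it equals $1$, the new function is the real part of a holomorphic function with nondegenerate critical points. So we obtain a Morse function on $W$ whose critical points $p_1,\dots,p_\nu$ all have index $n+1$.

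This function is constant on $W_-$ and on $W_+$. By Lemma \ref{sphere}, its restriction to the remaining face $W\cap\{|x|=R\}$ has no critical points. Choose a gradient-like vector field tangent to that face. As all indices are equal, we can arrange that no trajectory joins two critical points. The descending and ascending manifolds of $p_k$ are then $(n+1)$-discs $D_k^-$ and $D_k^+$, with boundaries in $W_-$ and $W_+$. For either sign, $W$ deformation retracts onto $W_\pm\cup D_1^\pm\cup\dots\cup D_\nu^\pm$ (see \cite[Sections 3 and 4]{Mi}). The discs $D_k^-$ and $D_l^+$ are disjoint for $k\neq l$, and for $k=l$ they meet transversally in the single point $p_k$.

Lift each $p_k$ to $W^c$, and lift both of its discs through the chosen point. With suitable orientations, the lifted discs are the required dual bases. Since $W_-$ fibres over a circle, $\chi(W_-)=0$. Thus $\chi(\U)=(-1)^{n+1}\nu$ and $\nu=\mu$.
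\end{proof}

\begin{thm}\label{factor}
Let $f$ be transversal at infinity.
\begin{enumerate}
\item[(a)] The module $H_i(\U^c)$ is zero for $i>n+1$, free of rank $\mu$ for $i=n+1$, and annihilated by $t^d-1$ for $i\leq n$. For $i<n$ we have $\delta_i=h_i=\psi_i$.
\item[(b)] In any basis, the matrix of $\phi$ is $A_-^T\,\overline{A_+}$, where $A_\pm$ are $\mu\times\mu$ matrices over $\Gamma$ with
\[
\det A_-=\psi_n/\delta_n,\qquad \det A_+=h_n/\delta_n .
\]
\item[(c)] $\det A_+$ divides $(t^d-1)^\mu$, and $\deg\det A_-=\deg\det A_+$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{discs} and Proposition \ref{ends} to the homology sequences of the pairs $(W^c,W^c_\pm)$. We find that $H_i(\U^c)\cong H_i(W_\pm^c)$ for $i\neq n,n+1$, and we get two exact sequences
\begin{equation}\label{seq}
0\to H_{n+1}(\U^c)\xrightarrow{\ a_\pm\ }\Gamma^\mu\to H_n(W_\pm^c)\to H_n(\U^c)\to0 .
\end{equation}
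The last two modules are finite dimensional over $\Q$, and $\Gamma$ is a principal ideal domain. So $H_{n+1}(\U^c)$ is free of rank $\mu$. Since $t^d=1$ on $H_*(W_+^c)$, part (a) follows.

Let $A_\pm$ be the matrix of $a_\pm$, with respect to a basis of $H_{n+1}(\U^c)$ and the bases of Lemma \ref{discs}. By \eqref{through}, the matrix of $\phi$ is $A_-^T\overline{A_+}$. The modules $H_n(W^c_-)$ and $H_n(W^c_+)$ have orders $\psi_n$ and $h_n$, so taking orders in \eqref{seq} gives (b).

The cokernel of $A_+$ has $\mu$ generators and embeds in $H_n(W_+^c)$, where $t^d=1$. It is therefore a quotient of $(\Gamma/(t^d-1))^\mu$, and $\det A_+$ divides $(t^d-1)^\mu$. By \eqref{seq}, both determinants have degree $\dim H_n(F)-\dim H_n(\U^c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{factor}(c), the zeros of $\det A_+$ are roots of unity, so the involution fixes it. Hence
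\[
\det\phi=\det A_-\cdot\det A_+=\frac{\psi_n h_n}{\delta_n^2},
\qquad
\deg\det\phi=2\deg\det A_+\leq2d\mu . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We have just seen that the degree is even, so it remains to compute $h_n$ and $\psi_n$. The singular locus of $V$ is a union of strata. None of these can meet $H$, since by transversality it would then meet $F_0$ in a set of positive dimension. Thus $V\cap H$ is smooth, and $h$ has at most an isolated singularity. By \cite{MO}, we have $h_0=t-1$, $h_i=1$ for $0<i<n$, and $h_n=(t-1)^{(-1)^{n+1}}(t^d-1)^\xi$.

The cone of $\Q_{F_0}\to\psi_f\Q$ is concentrated in degree $n$ at the singular points, where it has orders $\Delta_p$. Therefore
\[
\prod_i\psi_i^{(-1)^i}=(t-1)^{\chi(F_0)}\prod_p\Delta_p^{(-1)^n}.
\]
Here $\psi_i=h_i$ for $i<n$, $\psi_i=1$ for $i>n$, and $\chi(F_0)=1-\chi(\U)=1+(-1)^n\mu$. This gives $\psi_n=(t-1)^\mu\prod_p\Delta_p$, and Theorem \ref{B} applies.
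\end{proof}

\begin{example}
For $f=x_1x_2-1$, the origin is the only critical point and $\mu=1$. The fibre $F$ is an annulus, whose core is the vanishing cycle. So $H_1(\U^c)=0$, and both $A_\pm$ equal $t-1$ up to units. Thus $\det\phi=t-2+t^{-1}$. This records a chain of $(-2)$-spheres in $\U^c$, each joining two consecutive lifts of the origin.
\end{example}

\section{Boundary manifold and the peripheral complex}\label{per}

We now deduce Theorem \ref{A}. Let $\iota:V\cup H\hookrightarrow\CP$ be the inclusion, so that $\R=\iota_*\iota^*Rj_*\K$.

\subsection{Alexander modules of the boundary manifold}
The next argument is the exact sequence computation of \cite[Proposition 4.1]{LM1} and \cite[Section 2.3]{LM2}. We run it in the opposite direction, starting from Theorem \ref{B}.

\begin{prop}\label{boundary}
For all $i$ we have $H_i(M^c)\cong H^{2n+1-i}(\CP;\R)$. This module is annihilated by $t^d-1$ if $i\neq n$, and it is torsion of order $h_n\psi_n$ if $i=n$.
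\end{prop}

\begin{proof}
The regular neighbourhoods $N$ of $V\cup H$ form a neighbourhood basis, and $N\cap\U$ is an open collar on $M$ \cite{Du}. Using Poincar\'e duality on $M$, we get
\[
H^{2n+1-i}(\CP;\R)=\varinjlim_N H^{2n+1-i}(N\cap\U;\K)=H^{2n+1-i}(M;\K)\cong H_i(M^c).
\]
Duality on $\U_0$ and the universal coefficient theorem give exact sequences
\[
0\to\overline{\Ext(H_{2n+1-i}(\U^c),\Gamma)}\to H_i(\U_0^c,M^c)\to\overline{\Hom(H_{2n+2-i}(\U^c),\Gamma)}\to0 .
\]
By Theorem \ref{factor}(a), the middle term vanishes for $i\leq n$ and is annihilated by $t^d-1$ for $i>n+1$. For $i=n+1$, the composition of
\[
r:H_{n+1}(\U_0^c)\to H_{n+1}(\U_0^c,M^c)
\]
with the map to $\overline{\Hom(H_{n+1}(\U^c),\Gamma)}$ is the adjoint of $\phi$. Since $\det\phi\neq0$, the map $r$ is injective, and its cokernel is torsion of order $\delta_n\det\phi$.

The homology sequence of $(\U_0^c,M^c)$ now gives $H_i(M^c)\cong H_i(\U^c)$ for $i<n$, and $H_i(M^c)\cong H_{i+1}(\U_0^c,M^c)$ for $i>n$. It also gives
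\[
0\to\coker r\to H_n(M^c)\to H_n(\U^c)\to0 .
\]
So $H_n(M^c)$ has order $\delta_n^2\det\phi=h_n\psi_n$.
\end{proof}

The zeros of $h_n\psi_n$ are roots of unity (Section \ref{nearby}), so Theorem \ref{A}(a) is proved.

\subsection{The peripheral complex as a cokernel}
The local computation at $H$ in the next lemma is as in \cite[Section 3]{DL}.

\begin{lem}\label{kill}
There are integers $m,k\geq1$, with $d\mid m$, such that $P=(t^m-1)^k$ is zero as an endomorphism of $\R$ in the derived category.
\end{lem}

\begin{proof}
The stalk of $\R$ at $p\in V\cup H$ is $H^*(\U_p;\K)$, where $\U_p$ is the part of a small neighbourhood of $p$ lying in $\U$. If $p\in F_0$, then $\U_p^c$ is homotopy equivalent to the Milnor fibre at $p$. By the monodromy theorem, a power of some $t^m-1$ annihilates $H_*(\U_p^c)$.

If $p\in H$, transversality and Thom's first isotopy lemma \cite[Part I, Section 1.5]{GM} allow us to take $\U_p=Z\times\Delta^*$, where $Z\subset H\setminus V$ and the punctured disc $\Delta^*$ encircles $H$. Along $H$ the function $f$ has a pole of order $d$. So a full rotation of $\Delta^*$ lifts to a homotopy on $\U_p^c$ from the identity to $t^{\pm d}$, and $t^d-1$ annihilates $H_*(\U_p^c)$.

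By universal coefficients, the same polynomials annihilate the stalks of $\R$. As $\R$ is constructible, one polynomial of the stated form annihilates all its cohomology sheaves. An endomorphism of a bounded complex that vanishes on the cohomology sheaves is nilpotent, so it suffices to increase $k$.
\end{proof}

We use the following parts of Saito's theory \cite{Sa}. The functor from mixed Hodge modules to perverse $\Q$-sheaves is exact. An admissible graded-polarizable variation of mixed Hodge structure $\mathcal V$ on $\U$ defines a mixed Hodge module $\mathcal V[n+1]$. Since $j$ is an affine open embedding, $j_!$ and $Rj_*$ preserve perverse sheaves, and they lift to mixed Hodge modules together with the morphism $j_!\to Rj_*$. The hypercohomology of a mixed Hodge module on $\CP$ carries a functorial mixed Hodge structure.

\begin{prop}\label{mhm}
Put $\K_P=\K/P\K$. There is a $\Gamma$-linear isomorphism of perverse $\Q$-sheaves
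\begin{equation}\label{cok}
\R[n+1]\cong\coker\bigl(j_!\K_P[n+1]\to Rj_*\K_P[n+1]\bigr).
\end{equation}
The right side underlies a mixed Hodge module. For the induced mixed Hodge structure on $H_i(M^c)$, the semi-simple part of $t$ is an automorphism for every $i$.
\end{prop}

\begin{proof}
Let $C=\iota_*\iota^*Rj_*\K_P[n+1]$ be the cone of the morphism in \eqref{cok}. Its perverse cohomology lies in degrees $-1$ and $0$, and ${}^pH^0(C)$ is the cokernel. Applying $\iota_*\iota^*Rj_*[n+1]$ to $0\to\K\xrightarrow{P}\K\to\K_P\to0$ gives a triangle
\[
\R[n+1]\xrightarrow{\ P=0\ }\R[n+1]\longrightarrow C\xrightarrow{[1]} .
\]
Hence $C\cong\R[n+1]\oplus\R[n+2]$. Both summands have perverse cohomology only in degrees $-1$ and $0$, which forces $\R[n+1]$ to be perverse. The second arrow of the triangle then induces the isomorphism \eqref{cok}.

Next we put a Hodge structure on $\K_P$. The assignment $t\mapsto\sigma e^u$ defines a ring homomorphism
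\[
\Gamma/(P)\longrightarrow\Q[\sigma]/(\sigma^m-1)\otimes\Q[u]/(u^k).
\]
It is onto, because $u=\frac1m\log(t^m)$ and $\sigma=te^{-u}$. Both sides have dimension $mk$, so it is an isomorphism. Let $\pi:\C^*\to\C^*$ be the map $z\mapsto z^m$. Let $\mathcal E$ be the Kummer variation on $\C^*$, the extension of $\Q$ by $\Q(1)$ defined by $\log z$, whose monodromy is a unipotent Jordan block of size two. The two tensor factors above, with monodromies $\sigma$ and $e^u$, are the local systems of $\pi_*\Q$ and $\Sym^{k-1}\mathcal E$. So $\K_P$ underlies the admissible variation
\[
f^*\bigl(\pi_*\Q\otimes\Sym^{k-1}\mathcal E\bigr).
\]
The element $\sigma$ acts on it through a deck transformation of $\pi$, hence as an automorphism of the variation.

It follows that \eqref{cok} underlies the cokernel of a morphism of mixed Hodge modules, and that $\sigma$ is an automorphism of this cokernel. By Proposition \ref{boundary}, each $H_i(M^c)$ acquires a mixed Hodge structure preserved by $\sigma$. Since $t=\sigma e^u$ with $\sigma$ of finite order and $u$ nilpotent, $\sigma$ is the semi-simple part of $t$.
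\end{proof}

For $i\neq n$, the action of $t$ on $H_i(M^c)$ is semi-simple by Proposition \ref{boundary}, so $t=\sigma$ there. This completes the proof of Theorem \ref{A}.

\begin{remark}
In \cite[Section 3]{LM1}, the mixed Hodge module is obtained by choosing a lift of an extension class. The construction above involves no such lift, and we do not compare the two structures.
\end{remark}

\end{document}
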